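\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A proof by locality of It\^o's formula\\ for flows of measures on semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the It\^o formula of Guo, Pham and Wei for the marginal laws of a c\`adl\`ag semimartingale, under their hypotheses and in any dimension. We read the two sides as measures in time, and compare them on the set of times that the law spends in a small Wasserstein ball, where the functional is almost affine. The proof uses no density theorem, no truncation of the process, no time discretization, and no continuity of the flow in the Wasserstein space.

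The same proof covers derivatives of linear growth under second moment conditions. An example shows that this growth condition cannot be replaced by square integrability of the derivatives.
\end{abstract}

\section{Introduction}

It\^o's formula for flows of measures describes the evolution of $\Phi(\P_{X_t})$, where $\P_{X_t}$ is the law of a process at time $t$ and $\Phi$ is a function on the Wasserstein space. The master equation of mean-field games and the Bellman equation of McKean--Vlasov control both rest on it; see \cite{CD}.

For It\^o processes, the formula has been obtained by time discretization \cite{BLPR}, through the Fokker--Planck equation \cite{CDLL}, and by particle approximation \cite{CCD,CD}. When both the process and its law may jump, it is due independently to Guo, Pham and Wei \cite{GPW} and to Talbi, Touzi and Zhang \cite{TTZ}, under sets of hypotheses neither of which implies the other. The proof in \cite{GPW} goes through cylindrical functions, the Stone--Weierstrass theorem and stopping; this method is carried further in \cite{GZ,LZ}. The proof in \cite{TTZ} discretizes time, as do \cite{Cav,FTT,TT}.

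\paragraph{Our work} We prove the main theorem of \cite{GPW} (Theorem~\ref{main} below) by dividing up the Wasserstein space instead of the time interval. The function $r\mapsto\Phi(\P_{X_r})$ has finite variation, and the first jump sum in the formula is just the atomic part of its Stieltjes measure. So this measure only has to be identified at the times where the law does not jump. For affine $\Phi$, the classical It\^o formula does that. A general $\Phi$ is almost affine on each of countably many balls that cover the space. The times spent in one ball form a Borel set, and a bound on the increments of a function between points of a Borel set bounds its Stieltjes measure on that set (Lemma~\ref{local}). Adding over the balls ends the proof.

The paper \cite{GPW} also states a second version of the formula, for unbounded derivatives. As stated there, its right-hand side need not exist (Remark~\ref{counter}). We prove it when the derivatives have linear growth (Theorem~\ref{second}).

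\paragraph{Comparison with related works} The simplest earlier proof we know is that of \cite{TTZ}, whose method is set out in the introduction of \cite{FTT}. It writes each increment of $\Phi(\P_{X_r})$ along a partition by means of the linear derivative and the classical It\^o formula. We keep this identity, which is \eqref{incr} below. To conclude, that method needs three more steps:
\begin{enumerate}
\item show that the flow of laws is c\`adl\`ag for $W_2$;
\item let the mesh tend to zero in the first-order, second-order and jump terms, whose limits involve the mixtures $(1-h)\P_{X_{r-}}+h\P_{X_r}$;
\item split the limiting jump term and integrate out $h$, to recover the two jump sums of the formula.
\end{enumerate}
Under the hypotheses of Theorem~\ref{main} the first step can fail (Remark~\ref{rough}), so a further argument, such as a truncation and a second passage to the limit, is also needed. None of these steps occurs here. Their place is taken by Lemma~\ref{local}, which uses only the outer regularity of measures on the line, and by a sum over a countable cover.

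\paragraph{Locality approach} Deducing a chain rule from locality and the affine case is a familiar device in Sobolev calculus; see for instance \cite{AGS}. Lemma~\ref{local} is an estimate of a classical kind; compare \cite{Saks}. We claim only their use for flows of measures, which we have not found in the literature.

\paragraph{Outline of the paper} Section~\ref{prelim} fixes the notation and lists the results we quote. Section~\ref{ito} states and proves the formula; the whole proof of the main theorem is Section~\ref{proofmain}. The appendix checks that the linear derivative appearing in the statement exists.

\section{Notations and Preliminaries}\label{prelim}

We work on a filtered probability space satisfying the usual conditions, with a finite horizon $T$. We write $\P_\xi$ for the law of $\xi$ and $\langle f,\mu\rangle=\int f\,d\mu$. Matrices carry the operator norm. For $f\in C^2(\R^d)$ and $0\le R\le\infty$, set
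\[
\|f\|_R=\sup_{|x|\le R}\big(|\nabla f(x)|+|\nabla^2f(x)|\big).
\]
The space $\Pc_2(\R^d)$ of probability measures with finite second moment carries the Wasserstein distance $W_2$. It is separable \cite[Theorem 6.18]{Vil}. Its balls are convex, because a mixture of couplings is a coupling of the mixtures.

We quote two results of stochastic calculus. The first is the classical It\^o formula \cite[Theorem II.33]{Pro}: for a semimartingale $X$ and $f\in C^2(\R^d)$,
\begin{align*}
f(X_b)-f(X_a)={}&\int_{(a,b]}\nabla f(X_{r-})\cdot dX_r+\frac12\int_{(a,b]}\Tr\big(\nabla^2f(X_{r-})\,d[X,X]^c_r\big)\\
&+\sum_{a<r\le b}\big\{f(X_r)-f(X_{r-})-\nabla f(X_{r-})\cdot\Delta X_r\big\}.
\end{align*}
The second is the Burkholder--Davis--Gundy inequality \cite[Theorem IV.48]{Pro}: for $p\ge1$, a local martingale $M$ with $M_0=0$ satisfies $\E[\sup_{r\le T}|M_r|^p]\le c_p\,\E[[M,M]_T^{p/2}]$. In particular, $\E[M_T]=0$ if $[M,M]_T^{1/2}$ is integrable.

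\paragraph{Differentiability of functions of probability measures}

\begin{Definition}\label{class}
A function $\Phi:\Pc_2(\R^d)\to\R$ belongs to $\Cc^{1,1}(\Pc_2(\R^d))$ if
\begin{itemize}
\item its lift $\xi\mapsto\Phi(\P_\xi)$ to the $L^2$ space of an atomless probability space is Fr\'echet differentiable, with gradient $\partial_\mu\Phi(\P_\xi,\xi)$;
\item $\partial_\mu\Phi(\mu,x)$ is differentiable in $x$, and $\partial_\mu\Phi$ and $\partial_x\partial_\mu\Phi$ are jointly continuous;
\item for some constant $C$ and all $(\mu,x)$,
\begin{equation}\label{bound}
|\partial_\mu\Phi(\mu,x)|+|\partial_x\partial_\mu\Phi(\mu,x)|\le C.
\end{equation}
\end{itemize}
\end{Definition}

We abbreviate the linear derivative of $\Phi$ by $F_\mu(x)=\frac{\delta\Phi}{\delta\mu}(\mu,x)$. It is jointly continuous and satisfies
\begin{equation}\label{linear}
\nabla F_\mu=\partial_\mu\Phi(\mu,\cdot),\qquad
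\Phi(\mu')-\Phi(\mu)=\int_0^1\big\langle F_{(1-h)\mu+h\mu'},\,\mu'-\mu\big\rangle\,dh .
\end{equation}
Each $F_\mu$ is determined up to an additive constant, which plays no role below. The existence of $F$ is part of the setting of \cite{GPW} and a hypothesis in \cite{TTZ}; see also Lemma~\ref{exist}.

\section{It\^o's Formula for Flows of Measures on Semimartingales}\label{ito}

\subsection{It\^o's Formula and a Variant}

Let $X$ be a square integrable c\`adl\`ag semimartingale in $\R^d$. We take square integrability in the weakest sense that gives the formula a meaning: for each $r$, the laws
\[
\mu_r=\P_{X_r},\qquad \mu_{r-}=\P_{X_{r-}}
\]
belong to $\Pc_2(\R^d)$. The map $r\mapsto\mu_{r-}$ is then Borel. Indeed, it is the pointwise limit of the left-continuous maps $r\mapsto\P_{\pi_n(X_{r-})}$, where $\pi_n$ is the projection on the closed ball of radius $n$. The hypothesis of \cite{GPW} is the following, where $\Var$ denotes total variation.

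\medskip
\noindent{\bf (H)} \ $X=X_0+V+L$, with $V$ c\`adl\`ag of finite variation, $L$ a local martingale and $V_0=L_0=0$, and the three random variables
\[
\Var(V)_T,\qquad \sum_{0<r\le T}|\Delta X_r|,\qquad \Tr[X,X]^c_T
\]
are integrable.

\begin{Theorem}[It\^o's formula; {\cite[Theorem 3.1]{GPW}}]\label{main}
Let $X$ satisfy {\bf (H)} and let $\Phi\in\Cc^{1,1}(\Pc_2(\R^d))$. For $0\le t<s\le T$,
\begin{align}
\Phi(\mu_s)-\Phi(\mu_t)=\E\bigg[&\int_t^s\partial_\mu\Phi(\mu_{r-},X_{r-})\cdot dX_r
+\frac12\int_t^s\Tr\big(\partial_x\partial_\mu\Phi(\mu_{r-},X_{r-})\,d[X,X]^c_r\big)\nonumber\\
&+\sum_{t<r\le s}\Big\{\big(\Phi(\mu_r)-\Phi(\mu_{r-})\big)1_{\{\mu_r\ne\mu_{r-}\}}
-\partial_\mu\Phi(\mu_{r-},X_{r-})\cdot\Delta X_r\nonumber\\
&\qquad\qquad+\Big(\frac{\delta\Phi}{\delta\mu}(\mu_r,X_r)-\frac{\delta\Phi}{\delta\mu}(\mu_r,X_{r-})\Big)1_{\{\mu_r=\mu_{r-}\}}\Big\}\bigg].\label{formula}
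\end{align}
\end{Theorem}

With more integrability on $X$, the derivatives may be unbounded.

\begin{Theorem}[It\^o's formula (II)]\label{second}
Suppose that the three random variables in {\bf (H)} are square integrable. Let $\Phi$ be as in Definition~\ref{class}, with \eqref{bound} replaced by the following condition: for each compact $\Kc\subset\Pc_2(\R^d)$ there is a constant $C_\Kc$ such that
\begin{equation}\label{growth}
|\partial_\mu\Phi(\mu,x)|+|\partial_x\partial_\mu\Phi(\mu,x)|\le C_\Kc(1+|x|),\qquad \mu\in\Kc,\ x\in\R^d.
\end{equation}
Then \eqref{formula} holds.
\end{Theorem}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

\subsubsection{Affine functionals}

Let $X^*=\sup_{r\le T}|X_r|$, which is finite a.s., and let
\[
A_r=\Var(V)_r+\Tr[X,X]^c_r+2\sum_{0<u\le r}|\Delta X_u|,\qquad A(B)=\int_BdA_r .
\]
Hypothesis {\bf (H)} says that $\E[A_T]<\infty$. Let $f=(f_r)$ be a deterministic family of $C^2$ functions, Borel in $(r,x)$, with $\sup_r\|f_r\|_\infty<\infty$. For a Borel set $B\subset(0,T]$, put
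\begin{align}
m_f(B)=\E\bigg[&\int_B\nabla f_r(X_{r-})\cdot dX_r+\frac12\int_B\Tr\big(\nabla^2f_r(X_{r-})\,d[X,X]^c_r\big)\nonumber\\
&+\sum_{r\in B}\big\{f_r(X_r)-f_r(X_{r-})-\nabla f_r(X_{r-})\cdot\Delta X_r\big\}\bigg].\label{mf}
\end{align}

\begin{Lemma}\label{affine}
The set function $m_f$ is a finite signed measure, linear in $f$. Moreover:
\begin{itemize}
\item[\rm(a)] if $Z$ is a random variable with $\|f_r\|_{X^*}\le Z$ for all $r\in B$, then $|m_f(B)|\le\E[Z\,A(B)]$;
\item[\rm(b)] $m_f(\{r\})=\langle f_r,\mu_r-\mu_{r-}\rangle$;
\item[\rm(c)] if $f$ does not depend on $r$, then $m_f((a,b])=\langle f,\mu_b-\mu_a\rangle$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $[L,L]^c=[X,X]^c$ and $\Delta L=\Delta X-\Delta V$,
\begin{equation}\label{davis}
(\Tr[L,L]_T)^{1/2}\le(\Tr[X,X]^c_T)^{1/2}+\sum_{r\le T}|\Delta L_r|\le1+A_T .
\end{equation}
So integrals of bounded predictable processes against $L$ have mean zero, and $dX$ may be replaced by $dV$ in \eqref{mf}. The bracket then becomes a random signed measure of $B$, whose variation on $B$ is at most $Z\,A(B)$. This gives the first assertion and (a). For $B=\{r\}$, the bracket in \eqref{mf} equals $f_r(X_r)-f_r(X_{r-})$, which gives (b). Part (c) is the expectation of the classical It\^o formula.
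\end{proof}

\subsubsection{Locality}

\begin{Lemma}\label{local}
Let $\rho$ be a finite signed measure and $\alpha$ a finite positive measure on $\R$. Let $B$ be a Borel set containing no atom of $\rho$. If $|\rho((a,b])|\le\alpha((a,b])$ for all $a<b$ in $B$, then $|\rho(B)|\le\alpha(B)$.
\end{Lemma}

\begin{proof}
Take an open set $O\supset B$, and shrink each of its components to the convex hull $I$ of the points of $B$ that it contains. Each nonempty $I$ is an increasing union of intervals $[a,b]$ with $a,b\in B$, and $\rho(\{a\})=0$, so $|\rho(I)|\le\alpha(I)$. The disjoint union $O'$ of these intervals thus satisfies $|\rho(O')|\le\alpha(O')$ and $B\subset O'\subset O$. Hence $|\rho(B)|\le\alpha(B)+(\alpha+|\rho|)(O\setminus B)$. By outer regularity, the last term can be made arbitrarily small.
\end{proof}

\subsubsection{General functionals}

\noindent{\it Step 1. The formula is an equality of two measures.}
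By \eqref{linear} and Lemma~\ref{affine}(c), for $a<b$,
\begin{equation}\label{incr}
\Phi(\mu_b)-\Phi(\mu_a)=\int_0^1m_{F_{(1-h)\mu_a+h\mu_b}}((a,b])\,dh .
\end{equation}
By (a), this is at most $C\,\E[A((a,b])]$ in absolute value. By (b), the same holds with $\mu_{b-}$ and $(a,b)$ in place of $\mu_b$ and $(a,b]$. So $r\mapsto\Phi(\mu_r)$ is right-continuous and of finite variation, with left limits $\Phi(\mu_{r-})$. Let $\ell$ be its Stieltjes measure, and let $m=m_f$ with $f_r=F_{\mu_{r-}}$. Put
\[
J=\{r\in(t,s]:\mu_r\ne\mu_{r-}\},\qquad G=(t,s]\setminus J .
\]
The set $J$ is countable, because its points are atoms of the finite measure $\E[A(\cdot)]$.

The left-hand side of \eqref{formula} is $\ell(J)+\ell(G)$. On the right-hand side, the terms $\Phi(\mu_r)-\Phi(\mu_{r-})$ add up to $\ell(J)$. What remains is the expression \eqref{mf} for $m((t,s])$ without the terms $f_r(X_r)-f_r(X_{r-})$, $r\in J$. By (b), it equals $m((t,s])-m(J)=m(G)$. All these series converge absolutely, the random ones being dominated by $CA_T$. So \eqref{formula} says exactly that
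\[
\ell(G)=m(G).
\]

\noindent{\it Step 2. The two measures agree on $G$.}
Fix $\eps>0$, and set
\[
Z=\eps+2C\,1_{\{X^*>1/\eps\}},\qquad \alpha(B)=\E[Z\,A(B)].
\]
By joint continuity of the derivatives, every $\nu\in\Pc_2(\R^d)$ is the centre of an open ball $U$ on which $\|F_\mu-F_\nu\|_{1/\eps}\le\eps$. Together with \eqref{bound}, this gives
\[
\|F_\mu-F_\nu\|_{X^*}\le Z\qquad\text{for all }\mu\in U .
\]
Let $B\subset G$ be a Borel set such that $\mu_r\in U$ for all $r\in B$. Since $\mu_{r-}=\mu_r$ on $B$, Lemma~\ref{affine}(a) gives
\[
|m(B)-m_{F_\nu}(B)|\le\alpha(B).
\]
For $a<b$ in $B$, the segment from $\mu_a$ to $\mu_b$ lies in $U$, so \eqref{incr} and (a) give $|(\ell-m_{F_\nu})((a,b])|\le\alpha((a,b])$. Neither $\ell$ nor $m_{F_\nu}$ has an atom in $G$. By Lemma~\ref{local},
\[
|\ell(B)-m_{F_\nu}(B)|\le\alpha(B).
\]
Hence $|\ell(B)-m(B)|\le2\alpha(B)$. By separability, countably many of the balls $U$ cover $\Pc_2(\R^d)$, so $G$ is a countable disjoint union of such sets $B$. Adding up,
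\[
|\ell(G)-m(G)|\le2\alpha(G)\le2\eps\,\E[A_T]+4C\,\E\big[A_T1_{\{X^*>1/\eps\}}\big].
\]
The right-hand side tends to $0$ with $\eps$. This proves Theorem~\ref{main}. \qed

\subsection{Proof of Theorem \ref{second}}

Now $A_T\in L^2$, so $X^*\in L^2$ by \eqref{davis} and the Burkholder--Davis--Gundy inequality. The set
\[
\Kc=\big\{\mu:\ \mu(|x|>c)\le\P(X^*>c)\text{ for all }c\ge0\big\}
\]
is convex and contains every $\mu_r$ and $\mu_{r-}$. It is weakly closed and has uniformly integrable second moments, so it is compact in $\Pc_2(\R^d)$. By \eqref{growth}, the random variable $C'=C_\Kc(1+X^*)$ satisfies
\[
\sup_{\mu\in\Kc}\|F_\mu\|_{X^*}\le C',\qquad \E\big[C'(1+X^*+A_T)\big]<\infty .
\]
The proof of Lemma~\ref{affine} applies to any family with $\sup_r\|f_r\|_{X^*}\le2C'$. Indeed, $f_r(X_r)$, $f_r(X_{r-})$ and $C'A_T$ are integrable, and by \eqref{davis} the integral $M$ against $L$ satisfies $[M,M]_T^{1/2}\le2C'(1+A_T)$. Steps 1 and 2 then hold with $\Kc$ in place of $\Pc_2(\R^d)$, and with $C'$, kept inside the expectations, in place of $C$. \qed

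\begin{Remark}[The flow need not be c\`adl\`ag for $W_2$]\label{rough}
Let $d=T=1$. Let $I_1,I_2,\dots$ be the gaps of a Cantor set $S\subset[0,1]$ of positive Lebesgue measure, and let $\psi_n$ be the tent function of height $1$ on $I_n$. Let $N$ be known at time $0$, with $\P(N=n)=3\cdot4^{-n}$ for $n\ge1$, and put $X_r=r+2^N\psi_N(r)$. This process is continuous and bounded in $L^2$. It satisfies {\bf (H)}, since its variation is at most $1+2^{N+1}$. But $\E|X_r-r|^2$ equals $0$ on $S$ and $3$ at the midpoint of every gap. So the flow is discontinuous for $W_2$ at every point of $S$.
\end{Remark}

\begin{Remark}[On the growth condition]\label{counter}
Theorem 3.3 of \cite{GPW} is Theorem~\ref{second} with \eqref{growth} replaced by the weaker condition
\begin{equation}\label{L2}
\sup_{\mu\in\Kc}\int\big(|\partial_\mu\Phi(\mu,x)|^2+|\partial_x\partial_\mu\Phi(\mu,x)|^2\big)\,\mu(dx)<\infty\qquad\text{for all compact }\Kc .
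\end{equation}
Under \eqref{L2} alone, the expectation in \eqref{formula} may not exist.

Let $d=T=1$. Choose $g,\phi\in C_c^\infty((-\frac12,\frac12))$ with $g=1$ near $0$, $\phi(0)=0$, and $\phi=1$ on the support of $g'$. Then $q=\phi^4$ satisfies $|g'|^2+|g''|^2+|q'|^2+|q''|^2\le cq$ for some constant $c$. Put $g_n=g(\cdot-n)$, $q_n=q(\cdot-n)$, and
\[
\Phi=\sum_{n\ge1}\Phi_n,\qquad \Phi_n(\mu)=4^{-n}e^{-y_n}\sin\theta_n,\qquad y_n=8^n\langle q_n,\mu\rangle,\quad \theta_n=8^n\langle g_n,\mu\rangle .
\]
The functions $\partial_\mu\Phi_n=2^ne^{-y_n}(g_n'\cos\theta_n-q_n'\sin\theta_n)$ are supported in the disjoint intervals $|x-n|<\frac12$, and for every $\mu$,
\[
\int\big(|\partial_\mu\Phi_n|^2+|\partial_x\partial_\mu\Phi_n|^2\big)\,d\mu\le c\,2^{-n}y_ne^{-2y_n}\le c\,2^{-n}.
\]
So the series of the gradients of the lifts converges uniformly in $L^2$, and the lift of $\Phi$ is Fr\'echet differentiable. The derivatives $\partial_\mu\Phi$ and $\partial_x\partial_\mu\Phi$ are jointly continuous and satisfy \eqref{L2}.

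Now let $X_r=N1_{\{\tau\le r\}}$, where $\tau$ is uniform on $(0,1)$ and $N$ is independent of $\tau$, with $\P(N=n)=2^{-n}$ for $n\ge1$. The hypothesis of Theorem~\ref{second} on $X$ holds with $V=X$, and $\mu_r=\mu_{r-}$ for all $r$. At $\mu_r$ we have $y_n=0$ and $\theta_n=4^nr$. For $t=0$ and $s=1$, the random variable in brackets in \eqref{formula} is therefore
\[
\int_0^N\partial_\mu\Phi(\mu_r,x)\,dx\,\Big|_{r=\tau}=2^N\cos(4^N\tau).
\]
Its positive and negative parts both have infinite mean.
\end{Remark}

\appendix
\section{Existence of the Linear Derivative}

Results of the following kind are standard; compare \cite[Section 5.4]{CD}. We include a proof under exactly the hypotheses used above.

\begin{Lemma}\label{exist}
Let $\Phi$ be as in Theorem~\ref{main} or Theorem~\ref{second}. Then the jointly continuous function $F_\mu(x)=\int_0^1\partial_\mu\Phi(\mu,ux)\cdot x\,du$ satisfies \eqref{linear}.
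\end{Lemma}

\begin{proof}
Set $\Gamma_\nu(x,y)=\int_0^1\partial_\mu\Phi(\nu,x+u(y-x))\cdot(y-x)\,du$. Let $\xi,\eta,\zeta\in L^2$, $\kappa=\P_\zeta$ and $\xi_u=\xi+u(\eta-\xi)$. Passing to copies if necessary, take an event $E$ of probability $\eps\in(0,1)$ independent of $(\xi,\eta,\zeta)$. Differentiating the lift along $u\mapsto1_{E^c}\zeta+1_E\xi_u$ gives
\begin{multline*}
\frac1\eps\Big(\Phi\big((1-\eps)\kappa+\eps\P_\eta\big)-\Phi\big((1-\eps)\kappa+\eps\P_\xi\big)\Big)\\
=\int_0^1\E\Big[\partial_\mu\Phi\big((1-\eps)\kappa+\eps\P_{\xi_u},\xi_u\big)\cdot(\eta-\xi)\Big]du .
\end{multline*}
Let $\eps\to0$ and $\kappa\to\nu$ along a sequence. The measures on the right stay in a compact set, so by dominated convergence both sides tend to $\E[\Gamma_\nu(\xi,\eta)]$.

First take $\kappa=\nu$ and constants $\xi=x$, $\eta=y$. The left-hand side has the form $w_\eps(y)-w_\eps(x)$. Hence $\Gamma_\nu(x,y)=\Gamma_\nu(0,y)-\Gamma_\nu(0,x)=F_\nu(y)-F_\nu(x)$, which gives $\nabla F_\nu=\partial_\mu\Phi(\nu,\cdot)$.

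Next take $\P_\xi=\mu$, $\P_\eta=\mu'$ and $\kappa=\nu_{h/(1-\eps)}$, where $\nu_h=(1-h)\mu+h\mu'$ and $0\le h\le1-\eps$. The left-hand side is $(\Phi(\nu_{h+\eps})-\Phi(\nu_h))/\eps$. So the continuous function $h\mapsto\Phi(\nu_h)$ has the continuous right derivative $\langle F_{\nu_h},\mu'-\mu\rangle$. Integrating over $[0,1]$ gives \eqref{linear}.
\end{proof}

\end{document}
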